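\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}
\newcommand{\ot}{\otimes}
\newcommand{\ep}{\epsilon}
\newcommand{\mO}{\mathcal{O}}
\newcommand{\mC}{\mathcal{C}}
\newcommand{\mB}{\mathcal{B}}
\newcommand{\mS}{\mathcal{S}}
\newcommand{\mF}{\mathscr{F}}
\newcommand{\mL}{\mathscr{L}}
\newcommand{\fa}{\mathfrak{a}}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\val}{val}

\begin{document}
\title{Superabundant Components of Rank Two Brill-Noether Loci}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that on a general curve of genus $g$, a Brill-Noether locus of stable rank two bundles can have on the order of $\sqrt g$ irreducible components. These components are generically smooth, and their dimensions are pairwise different and larger than the Brill-Noether number. Each dimension is Osserman's modified expected dimension plus the number of moduli of the determinant. The main ingredient is a maximal rank theorem for general Hecke modifications of a bundle with canonical determinant.
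\end{abstract}
\maketitle

\section{Introduction}
On a general curve $C$ of genus $g$, every non-empty Brill-Noether locus of special line bundles has the expected dimension, and it is irreducible when that dimension is positive. In rank two, one considers the locus $B(2,d,k)$ of stable bundles of degree $d$ with at least $k$ independent sections. Its expected dimension as a determinantal locus is
$$\rho(2,d,k,g)=4g-3-k(k-d+2g-2).$$
Bertram and Feinberg in \cite{BF} and Mukai in \cite{Muk} discovered that this number can be too small. For bundles with canonical determinant $\omega$, having $k$ sections imposes at most $\binom{k+1}{2}$ conditions, rather than $k^2$.

Osserman found that part of this symmetry survives when the determinant is close to $\omega$. He proved (\cite[Theorem 1.1]{Oss}) that if $L$ has degree $d$ and $h^1(L(-B))\ge1$ for an effective divisor $B$ of degree $\delta\le k$, then every component of the space of rank two bundles with determinant $L$ and a $k$-dimensional space of sections has dimension at least
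\begin{equation}\label{eq:oss}
\rho(2,d,k,g)-g+\binom{k-\delta}{2}.
\end{equation}
Stronger bounds for $h^1(L)\ge2$ are due to Osserman \cite{Oss} and Zhang \cite{ZhE}. Components attaining \eqref{eq:oss} with $\delta=0$ were constructed in \cite{T04}, \cite{OT} and \cite{ZhT}; see also \cite{LNP} and \cite{T08}.

These results concern a fixed determinant, and Osserman remarks in \cite{Oss} that it is hard to predict when they give rise to a whole component of $B(2,d,k)$. Newstead \cite{New} showed that $B(2,2g-2,k)$ is reducible for infinitely many pairs $(g,k)$, by comparing the canonical determinant locus with a second family of bundles. Superabundant components are also known in higher rank \cite{BH} and on curves of small gonality \cite{CFK}. As far as we know, it was open whether the number of positive-dimensional components of $B(2,d,k)$ on a general curve is bounded independently of $g$, $d$ and $k$.

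Our main result says that for fixed $(g,d,k)$, each value of $\delta$ in a long interval produces its own component. By Serre duality we may assume $d\le 2g-2$.

\begin{thm}\label{thm:main}
Let $e,\delta\ge0$ and $k\ge 5e+11\delta+16$. Put $m=k+e+\delta$, let $C$ be a general curve of genus $g\ge m^2/6+2m$, and put $d=2g-2-e$. Suppose that
\begin{equation}\label{eq:threshold}
\binom{k-\delta}{2}\ge g-e-2\delta .
\end{equation}
Then $B(2,d,k)$ has a generically smooth irreducible component of dimension
$$\rho(2,d,k,g)+\binom{k-\delta}{2}-(g-e-2\delta).$$
The determinant of its general member is $\omega(B-A)$, where $A$ and $B$ are general effective divisors of degrees $e+\delta$ and $\delta$.
\end{thm}

Condition \eqref{eq:threshold} is sharp. When it fails, the displayed number is less than $\rho(2,d,k,g)$, and the bundles we construct are smooth points of a component of dimension $\rho(2,d,k,g)$.

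\begin{cor}\label{cor:count}
Let $C$ be a general curve of genus $g$ and let $e\ge0$. Then $B(2,2g-2-e,k)$ has more than
$$\min\Big\{k-\sqrt{2g}-1,\ \ \sqrt{6g}-k-e-6,\ \ \frac{k-5e-16}{11}\Big\}$$
generically smooth irreducible components whose dimensions are pairwise different and larger than the Brill-Noether number. In particular, for $g\gg0$ and $k=\lfloor 2.24\sqrt g\rfloor$, the locus $B(2,2g-2,k)$ has more than $\sqrt g/5$ such components.
\end{cor}

Thus the number of components tends to infinity whenever $k\sim c\sqrt g$ with $\sqrt2<c<\sqrt6$ and $e=o(\sqrt g)$. Asymptotically, this is the whole interval in which the Bertram-Feinberg-Mukai number $3g-3-\binom{k+1}2$ is positive and exceeds $\rho(2,2g-2,k,g)$.

The bundles in Theorem \ref{thm:main} are Hecke modifications of a bundle with canonical determinant. The difficulty is to show that they cannot be deformed, together with their sections, to bundles with a more general determinant. This amounts to the following statement.

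\begin{thm}\label{thm:rank}
Let $n\ge0$, $m\ge 6n+16$ and $g\ge m^2/6+2m$. A general curve of genus $g$ carries a stable rank two bundle $G$, with $\det G=\omega$ and $h^0(G)=m$, which has the following properties.
\begin{enumerate}
\item The map $\Sym^2H^0(G)\to H^0(\Sym^2G)$ is injective.
\item For general points $x_1,\dots,x_n$ and general lines $\lambda_l\subset G|_{x_l}$, the space $U=\{s\in H^0(G): s(x_l)\in\lambda_l\text{ for all }l\}$ has dimension $m-n$, and
$$\textstyle\bigwedge^2U\longrightarrow H^0(\omega(-x_1-\dots-x_n))$$
has rank $\min\{\binom{m-n}{2},\,g-n\}$.
\end{enumerate}
\end{thm}

Part (2) is not a formal consequence of the case $n=0$; see Section \ref{sec:non}. The bundle $G$ has to be constructed in the course of the proof, since the existence results of \cite{T04} and \cite{ZhT} require $g$ to be at least roughly $m^2/4$ and $11m^2/48$, respectively. We do not prove that our components exhaust the superabundant ones, and we give no upper bound for $\dim B(2,d,k)$.

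As in the work of Teixidor i Bigas, we degenerate to a chain of elliptic curves and use sections with maximal vanishing at the nodes. Our smoothing argument is an infinitesimal form of the symmetry in \cite{BF} and \cite{Muk}; a version for limit linear series is in \cite{OT}. Distinguishing products of sections by the components on which they survive is the idea behind \cite{JP} and \cite{LOTZ}.

\section{Notation and Conventions}
We work over $\mathbb C$. The locus $B(2,d,k)$ carries its determinantal scheme structure. If $E$ is stable and $h^0(E)=k$, then the tangent space at $E$ is the annihilator of the image of the Petri map
$$\mu_E:H^0(E)\ot H^0(\omega\ot E^*)\to H^0(\omega\ot E\ot E^*).$$
Hence
\begin{equation}\label{eq:tangent}
\dim T_EB(2,d,k)=\rho(2,d,k,g)+\dim\ker\mu_E .
\end{equation}

\begin{defn}
Let $G$ be a rank two bundle with determinant $\omega$. A \emph{Hecke datum} of length $n$ consists of distinct points $x_1,\dots,x_n$ and lines $\lambda_l\subset G|_{x_l}$. We write $D=\sum x_l$, and $G'\subset G$ for the subsheaf of sections whose value at each $x_l$ lies in $\lambda_l$. We put $U=H^0(G')$, and call
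$$\textstyle\det_U:\bigwedge^2U\to H^0(\det G')=H^0(\omega(-D))$$
the \emph{determinant map} of the datum.
\end{defn}

We identify lines in the fibres of a bundle with lines in the fibres of its twists by line bundles. On a curve of genus one, there is a unique stable rank two bundle with a given determinant of odd degree \cite{At}. In degree one it has a one-dimensional space of sections, and by stability a non-zero section vanishes nowhere.

\section{A Reformulation of the Problem}
Given a Hecke datum, split $D$ as a sum $A+B$ of effective divisors and set $E=G'(B)$. Then $\det E=\omega(B-A)$ and $\omega\ot E^*=G'(A)$.

\begin{prop}\label{prop:petri}
Suppose that $h^0(G)=m$, that $\Sym^2H^0(G)\to H^0(\Sym^2G)$ is injective, and that $\dim U=m-n$. Then $h^0(E)=m-\deg A$ and $\ker\mu_E\cong\ker\det_U$.
\end{prop}
\begin{proof}
By Serre duality and Riemann-Roch, $h^0(G'(D))=h^1(G')=\dim U+n=m$. As $G\subset G'(D)$, these two bundles have the same sections. Therefore $V=H^0(E)$ and $W=H^0(\omega\ot E^*)$ are the subspaces of $H^0(G)$ cut out by the conditions at the points of $A$ and of $B$, respectively. The $n$ conditions are independent, so $\dim V=m-\deg A$ and $V\cap W=U$.

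Away from $D$, the map $\mu_E$ is the restriction to $V\ot W$ of the multiplication map
$$H^0(G)\ot H^0(G)\to H^0(\Sym^2G)\oplus H^0(\omega).$$
By hypothesis, an element of its kernel is a skew tensor. A skew tensor in $V\ot W$ also lies in $W\ot V$, hence in $\bigwedge^2U$. On $\bigwedge^2U$ the map is $\det_U$.
\end{proof}

\begin{lem}\label{lem:stable}
If $G$ is stable, then $E$ is stable for a general Hecke datum.
\end{lem}
\begin{proof}
Chains $G=G_0\supset G_1\supset\dots\supset G_n$ with quotients of length one form an irreducible variety, so it suffices to find one chain with $G_n$ stable. If $n$ is even, we can take $G_n$ to be a twist of $G$. If $n$ is odd, we can take it to be a twist of a subsheaf of colength one. Such a subsheaf is stable, because line subbundles of $G$ have degree at most $g-2$.
\end{proof}

\section{Canonical Determinant on a Chain of Curves}
Throughout this section $m\ge16$ is fixed.

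\subsection*{A tableau}
For $1\le a\le m-1$, put
$$d_a=\begin{cases}2&\text{if }a\equiv1\pmod 3,\\ 2\lfloor (m-a)/4\rfloor+2&\text{otherwise.}\end{cases}$$
In the second case $(m-a+1)/2\le d_a\le (m-a)/2+2$. Let $T_a=d_1+\dots+d_{a-1}$ and $\gamma=T_m$. These numbers are even. The indices $a\not\equiv 1$ contribute at most two thirds of $\sum_a(m-a)$, so
\begin{equation}\label{eq:gamma}
2(m-1)\le\gamma\le m^2/6+2m .
\end{equation}

A \emph{box} is a pair $(a,b)$ with $1\le a\le b\le m$. It has \emph{row} $a$, \emph{content} $b-a$ and \emph{time}
$$\tau(a,b)=T_a+b-a.$$
It is \emph{off-diagonal} if $a<b$. We also put $\tau(b,a)=\tau(a,b)$. Then $\tau$ is strictly increasing in each variable, and $\tau(a,b)\equiv a+b\pmod2$. The times $0$ and $\gamma$ are taken only by $(1,1)$ and $(m,m)$. Since $d_a+d_{a+1}+d_{a+2}\ge m-a+\frac32$, we have
\begin{equation}\label{eq:three}
T_{a+3}\ge\tau(a,m)+2\qquad(a\le m-3).
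\end{equation}
Hence at most three boxes have a given time, and their contents are distinct.

For an integer $i$, put $y_a(i)=\#\{b:1\le b\le m,\ \tau(a,b)<i\}-a$. Let $\nu_a(i)$ be the element of $\{y_a(i),y_a(i)+1\}$ which has the parity of $i$. If $i=\tau(a,b)$, then $\nu_a(i)=b-a=y_a(i+1)$. It follows that for every $i$,
\begin{equation}\label{eq:y}
\{\nu_a(i-1),\nu_a(i)\}=\{y_a(i),y_a(i)+1\}.
\end{equation}
We say that \emph{step $i$} of $\nu_a$ \emph{rises} or \emph{falls} according as $\nu_a(i)-\nu_a(i-1)$ is $1$ or $-1$. Note that $|\nu_a(i)|\le m$.

\begin{lem}\label{lem:paths}
The sequences $\nu_a$ have the following properties.
\begin{enumerate}
\item If $i=\tau(a,b)$ for some $b$, then steps $i$ and $i+1$ of $\nu_a$ both rise. Otherwise one of them rises and the other falls, and $|\nu_a(i)|$ is not the content of a box of time $i$.
\item If $a<a'$, then $\nu_a(i)\ge\nu_{a'}(i)$, and equality does not hold for two consecutive values of $i$.
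\item The sum $\nu_a(i)+\nu_b(i)$ is $\le0$ for $i<\tau(a,b)$ and $\ge0$ for $i>\tau(a,b)$. At $i=\tau(a,b)-1$, $\tau(a,b)$, $\tau(a,b)+1$ it equals $-2$, $0$, $2$.
\item We have $\nu_a(0)=-2\lfloor a/2\rfloor$ and $\nu_a(\gamma)=2\lfloor(m+1-a)/2\rfloor$. Step $0$ rises if and only if $a$ is odd, and step $\gamma+1$ rises if and only if $m+1-a$ is odd.
\end{enumerate}
\end{lem}
\begin{proof}
The function $y_a(i)$ is non-decreasing in $i$ and strictly decreasing in $a$. Together with \eqref{eq:y}, this gives (2), (4) and the assertions about steps in (1).

For the last assertion of (1), suppose that $\nu=\nu_a(i)$ equals $b'-a'$, where $\tau(a',b')=i$ and $a'\ne a$. Then $y_{a'}(i)=\nu-1$ and $y_{a'}(i+1)=\nu$. Both $y_a(i)$ and $y_a(i+1)$ lie in $\{\nu-1,\nu\}$. Hence $y_a(i)=\nu$ and $y_a(i+1)=\nu-1$, which is absurd.

For (3), note that $y_a(i)+y_b(i)$ is $\le-2$ when $i\le\tau(a,b)$, and $\ge0$ otherwise. The three values follow from (1).
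\end{proof}

\subsection*{The chain and its twists}
Fix $N\ge1$. Let $Y$ be a chain of smooth curves consisting of genus one curves $X_1,\dots,X_\gamma$, in this order, with $N-1$ curves of genus zero or one inserted between $X_i$ and $X_{i+1}$ for each $i$. The inserted curves are the \emph{links} of the $i$-th \emph{bridge}, and the bridge has $N$ nodes. Each component $Z$ has a left point $p_Z$ and a right point $q_Z$, and $q_Z$ is glued to the left point of the next component. On genus one components we require $p_Z-q_Z$ to be non-torsion. We write $p_i,q_i$ for the points of $X_i$, and $p=p_1$, $q=q_\gamma$. Let $Y_i$ be the subchain from $X_i$ to $X_{i+1}$ inclusive, with $Y_0=X_1$ and $Y_\gamma=X_\gamma$.

Let $g$ be the genus of $Y$. Choose a smoothing $\mC\to\Spec\mathbb C[[t]]$ with regular total space and relative dualizing sheaf $\omega_\mC$, and extend $p,q$ to sections. For a sequence of integers $r=(r(0),\dots,r(\gamma))$, set
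$$\Delta(r)=r(0)\,p-r(\gamma)\,q+\sum_Zc_ZZ,$$
where $c_{X_1}=0$ and $c_Z$ drops by $r(i)$ across each node of the $i$-th bridge. Then $\mO(\Delta(r))$ restricts to $\mO(r(i-1)p_i-r(i)q_i)$ on $X_i$, and to $\mO(r(i)(p_Z-q_Z))$ on a link $Z$ of the $i$-th bridge. Let $\ep(i)\in\{0,1\}$ be the parity of $i$, and put
$$\mL=\omega_\mC(p+q+\Delta(\ep)).$$
This line bundle has odd degree on every $X_i$. As $Y$ is of compact type, these restrictions to $Y$ do not depend on the smoothing.

Let $F$ be a rank two bundle on $Y$ with determinant $\mL|_Y$. For a sequence $\nu$ with $\nu(i)\equiv i\pmod 2$, put $F^\nu=F(\Delta(\frac{\nu-\ep}{2}))$. The wedge product is a perfect pairing
\begin{equation}\label{eq:wedge}
F^\nu\ot F^{\nu'}\to\omega_\mC\big(p+q+\Delta(\tfrac{\nu+\nu'}{2})\big)\big|_Y .
\end{equation}
The restriction of $F^\nu$ to $X_i$ depends only on $\nu(i-1)$ and $\nu(i)$. We denote it by $F_i[\nu(i-1),\nu(i)]$; it has degree $2+\nu(i-1)-\nu(i)$. The restriction to a link $Z$ of the $i$-th bridge depends only on $\nu(i)$, and we denote it by $F_Z[\nu(i)]$. When $i$ is fixed, the letter $\nu$ will stand for an integer with $\nu\equiv i\pmod 2$ and $|\nu|\le m$.

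\begin{defn}
The bundle $F$ is \emph{admissible} if it is stable on every $X_i$, trivial on every rational link, and a sum $M\oplus M'$ of line bundles of degree one on every genus one link $Z$, in such a way that no summand of any $F_Z[\nu]$ is $\mO(p_Z)$ or $\mO(q_Z)$.
\end{defn}

Let $F$ be admissible. For a link $Z$, evaluation identifies $H^0(F_Z[\nu])$ with the fibre at $p_Z$ and with the fibre at $q_Z$. We obtain a projective isomorphism between these fibres, the \emph{$\nu$-transport}. It is independent of $\nu$ if $Z$ is rational or $M\cong M'$. In general, the $\nu$-transport and the $(-\nu)$-transport agree. Indeed, the wedge of sections of $F_Z[\nu]$ and $F_Z[-\nu]$ is a section of $\omega_Z(p_Z+q_Z)$, and if one of its residues vanishes then so does the other.

Let $L_i(\nu)\subset F|_{q_i}$ be the line spanned by the section of $F_i[\nu-1,\nu]$. Let $R_i(\nu)\subset F|_{p_{i+1}}$ be the line spanned by the section of $F_{i+1}[\nu,\nu+1]$.

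\begin{lem}\label{lem:lines}
For $\nu\ne\nu'$, the sections defining $L_i(\nu)$ and $L_i(\nu')$ have non-zero wedge, and $L_i(\nu)=L_i(\nu')$ if and only if $\nu'=-\nu$. For $0\le\nu^1<\nu^2<\nu^3<\nu^4$, the cross ratio of the four lines $L_i(\nu^h)$ is a non-constant function of $p_i\in X_i\setminus\{q_i\}$. The symmetric statements hold for $R_i$.
\end{lem}
\begin{proof}
Allow $p_i-q_i$ to be torsion for the moment. The two sections vanish nowhere. If their wedge is zero, they span the same line subbundle of $F|_{X_i}$, and so $\frac{\nu-\nu'}2(p_i-q_i)\sim0$. Otherwise the wedge is a non-zero section of $\mO(rp_i-(r-1)q_i)$, where $r=\frac{\nu+\nu'}{2}$. It vanishes at $q_i$ exactly when $r(p_i-q_i)\sim0$. This proves the first sentence.

Now let $p_i-q_i$ have order exactly $\frac{\nu^3+\nu^4}2$. Then $L_i(\nu^3)=L_i(\nu^4)$ is the only coincidence among the four lines. So the cross ratio degenerates there, while it does not when $p_i-q_i$ is non-torsion.
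\end{proof}

For $0<i<\gamma$, let $\tilde L_i(\nu)\subset F|_{p_{i+1}}$ be the $\nu$-transport of $L_i(\nu)$ across the $i$-th bridge. At the ends, define $\lambda_p=R_0(0)$ and $\lambda_q=L_\gamma(0)$, and set
$$\tilde L_0(\nu)=\lambda_p,\qquad \tilde L_\gamma(\nu)=L_\gamma(\nu),\qquad R_\gamma(\nu)=\lambda_q.$$

\begin{prop}\label{prop:chain}
Prescribe $N$ and the genera of the links. Let $\mS$ be a set of off-diagonal boxes, and let $Z_x$ ($x\in\mS$) be distinct genus one links, with $Z_x$ in the bridge $\tau(x)$. Then there exist $Y$ and an admissible $F$ with the following properties.
\begin{enumerate}
\item For $0\le i\le\gamma$, we have $\tilde L_i(\nu)=R_i(\nu)$ if and only if $|\nu|$ is the content of a box of time $i$.
\item For $x\in\mS$, the summands of $F|_{Z_x}$ are not isomorphic. If $y$ is a box of time $i=\tau(x)$ and content $\kappa$, then the $\kappa$-transport of $L_i(\kappa)$ to $p_{Z_x}$ is the fibre of a summand if and only if $y\ne x$.
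\end{enumerate}
\end{prop}
\begin{proof}
For $i=0,\gamma$, property (1) follows from Lemma \ref{lem:lines}. By the same lemma, we can choose the pointed curves $X_i$ one after another so that the following holds for $0<i<\gamma$:
\begin{itemize}
\item[$(*)$] the lines $L_i(\nu)$ with $\nu\ge0$ are distinct, and the cross ratio of any four of them differs from that of the corresponding lines $R_i(\nu)$.
\end{itemize}
We build each bridge from left to right, keeping $(*)$ true for the transported lines. A rational link causes no change. Neither does a genus one link on which $M=M'$ is a square root of $\mL|_Z$. An admissible square root exists, because at most one of the four lies in $\mO(p_Z)+\mathbb Z(p_Z-q_Z)$. We use these choices on all links other than the $Z_x$.

There are at most two boxes $y\neq x$ of time $\tau(x)$, so we can glue at $p_{Z_x}$ as required in (2). Keeping this gluing, let $M$ vary, with $M'=\mL|_{Z_x}\ot M^{-1}$. Admissibility and $(*)$ are open conditions on $M$, and they hold at a square root. Hence they hold for general $M$, and then $M\not\cong M'$.

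Finally, at $p_{i+1}$ we glue by a projective isomorphism which matches the lines indexed by the contents of the boxes of time $i$, and which is general among such isomorphisms. If there are three such boxes, no further line is matched, by $(*)$. If there are fewer, no further line is matched, by generality.
\end{proof}

\subsection*{Sections}
Fix $Y$ and $F$ as constructed in Proposition \ref{prop:chain}. For $1\le a\le m$, let $F_a\subset F^{\nu_a}$ be the subsheaf of sections whose value at $p$ lies in $\lambda_p$ if $a$ is odd, and whose value at $q$ lies in $\lambda_q$ if $m+1-a$ is odd. Since $\chi(F)=2$, Lemma \ref{lem:paths}(4) gives
$$\chi(F_a)=2-a-(m+1-a)=1-m.$$

\begin{lem}\label{lem:sections}
The space $H^0(Y,F_a)$ is spanned by one section $s_a$, which is non-zero at every node. In particular $h^1(F_a)=m$.
\end{lem}
\begin{proof}
Let $1\le i\le\gamma$, and write $R=R_{i-1}(\nu_a(i-1))$ and $L=L_i(\nu_a(i))$. If step $i$ rises, then $F^{\nu_a}|_{X_i}$ has a one-dimensional space of sections, whose values at $p_i$ and $q_i$ span $R$ and $L$.

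If step $i$ falls, then $F^{\nu_a}|_{X_i}$ is stable of degree three. Its three-dimensional space of sections injects into the sum of the fibres at $p_i$ and $q_i$, and surjects onto each fibre. The values at $p_i$ of the sections vanishing at $q_i$ span $R$, and the values at $q_i$ of the sections vanishing at $p_i$ span $L$. Therefore a pair of vectors comes from a section if and only if their classes modulo $R$ and modulo $L$ correspond under a fixed isomorphism of the two quotient lines.

To each rising step $i\in\{0,\dots,\gamma+1\}$ we attach a one-dimensional space. It is the space of sections on $X_i$ if $1\le i\le\gamma$, and the line $\lambda_p$ or $\lambda_q$ if $i=0$ or $i=\gamma+1$. By Lemma \ref{lem:paths}(1) and Proposition \ref{prop:chain}(1), two successive rising steps are related in one of two ways. Either they are adjacent, and the lines $\tilde L$ and $R$ between them agree. Or they are separated by a single falling step, and $\tilde L\ne R$ on both sides of that step. In both cases, the gluing conditions define an isomorphism between the two one-dimensional spaces, and determine the section in between. A falling step $0$ or $\gamma+1$ imposes no condition. The lemma follows.
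\end{proof}

Put
$$v_a(i)=\frac N2\sum_{0<h<i}\nu_a(h)\quad(1\le i\le\gamma),\qquad \mu_{ab}=\min_i\big(v_a(i)+v_b(i)\big).$$
The coefficient of $X_i$ in $\Delta(\frac{\nu_a+\nu_b}2)$ is $-v_a(i)-v_b(i)$. By Lemma \ref{lem:paths}(3), the vertical coefficients of this divisor are largest exactly on the components of $Y_{\tau(a,b)}$. So multiplying \eqref{eq:wedge} by $t^{-\mu_{ab}}$ gives a pairing
$$\langle\ ,\ \rangle:F_a\ot F_b\to\omega_Y .$$
There is no pole at $p$, since either $\nu_a(0)+\nu_b(0)\le-2$, or $a=b=1$ and both values lie in $\lambda_p$. The same holds at $q$. The pairing vanishes on the components outside $Y_{\tau(a,b)}$, and it is perfect on $Y_{\tau(a,b)}$ away from the two end points of this subchain.

For an off-diagonal box $x=(a,b)$, put $\theta_x=\langle s_a,s_b\rangle\in H^0(\omega_Y)$.

\begin{lem}\label{lem:forms}
The bundle $F$ can be chosen so that the following also hold.
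\begin{enumerate}
\item The form $\theta_x$ is supported on $Y_{\tau(x)}$, and is non-zero on $X_{\tau(x)}$ and on $X_{\tau(x)+1}$.
\item For $x\in\mS$, the form $\theta_y$ is non-zero on $Z_x$ if and only if $y=x$.
\item If there are exactly two boxes $x,y$ of time $i$, and both are off-diagonal, then $\theta_x$ and $\theta_y$ are linearly independent on $X_i\cup X_{i+1}$.
\end{enumerate}
\end{lem}
\begin{proof}
Let $x=(a,b)$ have time $i$ and content $\kappa>0$. On $X_i$, the sections $s_a,s_b$ are those defining $L_i(\kappa)$ and $L_i(-\kappa)$, and similarly on $X_{i+1}$. So (1) follows from Lemma \ref{lem:lines}.

For (2), we may assume $\tau(y)=\tau(x)$. If $y\ne x$, the two sections defining $\theta_y$ lie in the same summand on $Z_x$, so $\theta_y$ vanishes there. If $y=x$, write $s_a=(\sigma_1,\sigma_2)$ and $s_b=(\sigma'_1,\sigma'_2)$ on $Z_x$. These are four non-zero sections of line bundles of degree one. If $\sigma_1\sigma_2'=\sigma_2\sigma_1'$, then the zero of $\sigma_1$ is the zero of $\sigma_2$ or of $\sigma_1'$. This gives $M\cong M'$ or $\kappa(p_{Z_x}-q_{Z_x})\sim0$, and both are false.

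In the situation of (3), we may compose the gluing at $p_{i+1}$ with the automorphism acting by $c$ and $c^{-1}$ on the two matched lines, for general $c\in\mathbb C^*$. This multiplies the ratio of $\theta_x|_{X_{i+1}}$ to $\theta_x|_{X_i}$ by $c^2$, and the corresponding ratio for $\theta_y$ by $c^{-2}$. The ratios at other bridges do not change. Hence (3) holds for general $c$.
\end{proof}

\subsection*{Smoothing}
The definitions of $F_a$ and of $\langle\ ,\ \rangle$ make sense for any extension of $(F,\lambda_p,\lambda_q)$, with determinant $\mL$, to $\mC$ or to a thickening of $Y$ in $\mC$.

\begin{prop}\label{prop:smooth}
The triple $(F,\lambda_p,\lambda_q)$ extends to a bundle $\mF$ on $\mC$ with determinant $\mL$, together with line subbundles along $p$ and $q$, in such a way that every $s_a$ extends to a section of $\mF_a$.

On the geometric generic fibre, let $G\subset\mF$ be the subsheaf of sections with values in these two lines. Then $G$ is stable with determinant $\omega$, the sections $s_1,\dots,s_m$ form a basis of $H^0(G)$, and $\Sym^2H^0(G)\to H^0(\Sym^2G)$ is injective.
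\end{prop}
\begin{proof}
We begin with two statements of linear independence on $Y$.

First, fix $a$. For $0<i<\gamma$, the homomorphism $\langle\,\cdot\,,s_b\rangle:F_a\to\omega_Y$ is non-zero at $q_i$ if and only if $\tau(a,b)=i$. None of these homomorphisms is zero, and at most one $b$ has $\tau(a,b)\in\{0,\gamma\}$. So the $m$ homomorphisms are independent. By Serre duality and Lemma \ref{lem:sections}, they form a basis of $H^1(F_a)^*$.

Second, let $\fa$ be the sheaf of traceless endomorphisms of $F$ preserving $\lambda_p$ and $\lambda_q$. Define $\phi_{ab}=\phi_{ba}\in\Hom(\fa,\omega_Y)$ by $\phi_{ab}(\xi)=\langle\xi s_a,s_b\rangle$. For $0<i<\gamma$, it vanishes at $q_i$ unless $\tau(a,b)=i$. In that case its value at $q_i$ is a non-zero multiple of $\xi\mapsto\xi w\wedge w$, where $w$ spans $L_i(b-a)$. For at most three distinct lines, these functionals on $\mathfrak{sl}_2$ are independent. The remaining elements $\phi_{11}$ and $\phi_{mm}$ are non-zero, and supported on $X_1$ and $X_\gamma$. Hence the $\phi_{ab}$ with $a\le b$ are independent in $H^1(\fa)^*$.

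Now suppose that the triple and all the $s_a$ have been extended modulo $t^{r}$, where $r\ge1$. Extend the triple modulo $t^{r+1}$, which is possible since $H^2(\fa)=0$. Let $o_a\in H^1(F_a)$ be the obstruction to extending $s_a$, and let $o_{ab}\in H^1(\omega_Y)=\mathbb C$ be its image under $\langle\,\cdot\,,s_b\rangle$.

We claim that $o_{ab}=o_{ba}$. Choose a disjoint union $\Sigma$ of sections of $\mC$ which meets every component of $Y$. As $Y\setminus\Sigma$ is affine, $s_a$ has an extension $\tilde s_a$ modulo $t^{r+1}$ away from $\Sigma$. Its polar part along $\Sigma$ is $t^r\pi_a$, where $\pi_a$ represents $o_a$. The residue theorem applied to $\langle\tilde s_a,\tilde s_b\rangle$ gives
$$0=\sum\res\langle\pi_a,s_b\rangle+\sum\res\langle s_a,\pi_b\rangle=o_{ab}-o_{ba},$$
which proves the claim.

Changing the extension of the triple by $\xi\in H^1(\fa)$ changes $o_{ab}$ by $\phi_{ab}(\xi)$, up to a sign independent of $a,b$. By the claim and the second statement, we can make all the $o_{ab}$ zero. By the first statement, all the $o_a$ are then zero. Grothendieck's existence theorem now gives $\mF$ and the sections.

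Clearly $\det G=\omega$. The generic fibre of $\mF_a$ is a subsheaf of $G$ of rank two. Hence $s_a\in H^0(G)$, and $h^0(G)=h^1(G)\le h^1(F_a)=m$. The $\phi_{ab}$ extend over $\mC$, and on the generic fibre they are the products $s_as_b$, up to non-zero scalars. So these products are independent in $H^0(\Sym^2G)$. In particular, the $s_a$ are independent.

Finally, let $M$ be a line subbundle of the geometric generic fibre of $\mF$. After a base change and a resolution, its saturation is a line bundle which maps non-trivially to $\mF$ on every component of the special fibre. On each component $\mF$ is semistable, and on $\gamma$ of them it has odd degree. Thus $2\deg M\le 2g-\gamma<2g-2$, and $G$ is stable.
\end{proof}

\section{The Maximal Rank Theorem}
Fix $n\ge0$ with $m\ge6n+16$, and put $j=m-n$. Define
$$P_l=T_{6l}+1\quad(1\le l\le n),\qquad P_0=0,\qquad P_{n+1}=\gamma+1 .$$
The \emph{level} of a box $x$ is the number of $l\in\{1,\dots,n\}$ with $P_l\le\tau(x)$. We shall specialize the $l$-th point of the Hecke datum to $X_{P_l}$.

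\subsection*{Limits of the forms}
For $1\le\alpha\le j$ and $0\le l\le n$, define a function of $i\in\{1,\dots,\gamma\}$ by
$$f_{\alpha,l}(i)=v_{\alpha+l}(i)+\sum_{1\le h\le l}v_{\alpha+h-1}(P_h)+\sum_{l<h\le n}v_{\alpha+h}(P_h).$$
The difference $f_{\alpha,l-1}-f_{\alpha,l}$ vanishes at $P_l$. By Lemma \ref{lem:paths}(2), it is non-decreasing, negative for $i\le P_l-2$, and positive for $i\ge P_l+2$. In particular, $\min_lf_{\alpha,l}(i)=f_{\alpha,h}(i)$ for $P_h\le i\le P_{h+1}$.

For $1\le\alpha<\beta\le j$, let $\mu$ be the least value of $f_{\alpha,l}(i)+f_{\beta,l'}(i)$ over all $l,l',i$, and put
$$\mB(\alpha,\beta)=\big\{(\alpha+l,\beta+l):\ \min_i\,(f_{\alpha,l}+f_{\beta,l})(i)=\mu\big\}.$$
This is a non-empty set of off-diagonal boxes. It does not depend on $N$, $Y$ or $F$.

\begin{lem}\label{lem:leading}
Suppose that $\alpha+l\ne\beta+l'$ and that $f_{\alpha,l}+f_{\beta,l'}$ takes the value $\mu$. Then $l=l'$, and the box $(\alpha+l,\beta+l)$ has level $l$. In particular, the sets $\mB(\alpha,\beta)$ are pairwise disjoint.
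\end{lem}
\begin{proof}
Put $\tau=\tau(\alpha+l,\beta+l')$, so that $0<\tau<\gamma$. By Lemma \ref{lem:paths}(3), the function $f_{\alpha,l}+f_{\beta,l'}$ is minimal exactly at $i=\tau$ and $i=\tau+1$.

The value $\mu$ is never taken at $i=P_h$ with $1\le h\le n$. Otherwise both $f_{\alpha,h-1}+f_{\beta,h-1}$ and $f_{\alpha,h}+f_{\beta,h}$ would be minimal at $P_h$. The boxes $(\alpha+h-1,\beta+h-1)$ and $(\alpha+h,\beta+h)$ would then both have time $P_h-1$ or $P_h$, whereas their times differ by at least two.

Hence $P_h<\tau<\tau+1<P_{h+1}$ for some $h$. At each of $i=\tau,\tau+1$, the index $l$ minimizes $f_{\alpha,l}(i)$ and the index $l'$ minimizes $f_{\beta,l'}(i)$. From $\tau+1\ge P_h+2$ we get $l,l'\ge h$. From $\tau\le P_{h+1}-2$ we get $l,l'\le h$.
\end{proof}

\begin{prop}\label{prop:limit}
Let $G$ be as in Proposition \ref{prop:smooth}. There is a Hecke datum of length $n$ on $G$, with $\dim U=j$, which has the following property. For all $\alpha<\beta$, the image of $\det_U$ contains a section of $\omega_\mC$ whose restriction to $Y$ is
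$$\vartheta_{\alpha\beta}=\sum_{x\in\mB(\alpha,\beta)}c_x\theta_x,\qquad\text{with all }c_x\in\mathbb C^*.$$
\end{prop}
\begin{proof}
Let $x_l$ be a section of $\mC$ through a general point of $X_{P_l}$. Choose a line subbundle $\lambda_l\subset\mF|_{x_l}$ whose reduction contains the value of none of the sections $s_a|_Y$. Trivialize $\mF|_{x_l}/\lambda_l$, and let $e_{la}\in\mathbb C((t))$ be the image of $s_a(x_l)$. Then $\val e_{la}=v_a(P_l)$, up to a summand which depends only on $l$.

By Lemma \ref{lem:paths}(2), for $a<a'$ and $l<l'$ we have
$$v_a(P_l)+v_{a'}(P_{l'})<v_{a'}(P_l)+v_a(P_{l'}).$$
So in every maximal minor of $(e_{la})$, the diagonal term is the unique term of least valuation. In particular, $\dim U=j$.

Let $c_{\alpha,l}$ be the minor on the columns $\alpha,\dots,\alpha+n$ with $\alpha+l$ omitted. By Cramer's rule,
$$u_\alpha=\sum_{l=0}^n(-1)^lc_{\alpha,l}\,s_{\alpha+l}$$
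lies in $U$. Up to a constant independent of $\alpha,l,i$, we have $\val c_{\alpha,l}+v_{\alpha+l}(i)=f_{\alpha,l}(i)$.

Expand $u_\alpha\wedge u_\beta$, using $s_a\wedge s_b=t^{\mu_{ab}}\langle s_a,s_b\rangle$. The term indexed by $(l,l')$ is zero if $\alpha+l=\beta+l'$. Otherwise it is $\langle s_{\alpha+l},s_{\beta+l'}\rangle$ times a scalar of valuation $\min_i(f_{\alpha,l}+f_{\beta,l'})(i)$, up to a common constant. By Lemma \ref{lem:leading}, the terms of least valuation are those indexed by $\mB(\alpha,\beta)$. It remains to divide by the corresponding power of $t$.
\end{proof}

\subsection*{Isolated boxes}
Call a box $x$ \emph{isolated} if $\{x\}=\mB(\alpha,\beta)$ for some $\alpha<\beta$.

\begin{prop}\label{prop:cover}
Let $0\le l\le n$. For every $i$ with $P_l<i<P_{l+1}-1$, there is an isolated box of time $i$. Moreover, for $i=T_{6l+3}-1$, which lies in this range, there are exactly two boxes of time $i$, and both are isolated.
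\end{prop}
\begin{proof}
\emph{Step 1: the list of boxes.} For $1\le l\le n$, write $a=6l-2$ and $D=d_{a+1}$. Then $P_l=T_a+D+3$, and $D$ is even with $D\ge10$. Moreover $D-2\le d_{a+2}\le D$ and $d_{a-1}\le D+2$. We select the boxes with the following rows and contents $\kappa$:
\begin{align*}
&\text{row }a:&&1\le\kappa\le D+1,\\
&\text{row }a+1:&&D+2\le\kappa\le 3D/2,\\
&\text{row }a+2:&&D/2+1\le\kappa\le d_{a+2}.
\end{align*}
Their times run through $T_a+1,\dots,T_{a+3}$, omitting $P_l-1$ and $P_l$.

In every other row $r\le m-2$ we select the contents $1\le\kappa\le d_r$. These boxes exist because $d_r\le m-r$, and their times are $T_r+1,\dots,T_{r+1}$. In row $m-1$ we select content $1$, which has time $\gamma-1$.

Finally, for $0\le l\le n$ we also select content $d_{6l+2}+1$ in row $6l+1$. This box has time $T_{6l+3}-1$, as does the selected box of content $d_{6l+2}-1$ in row $6l+2$. By \eqref{eq:three}, there is no third box of that time.

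A selected box in row $r$ has content
\begin{equation}\label{eq:content}
\kappa\le\tfrac34(m-r)+3 .
\end{equation}
For $r\le6n+1$ this is at most $m-r$, so all the selected boxes exist. We must show that they are isolated.

\emph{Step 2: the pair $(\alpha,\beta)$.} If a box in row $r$ has level $l$, then
\begin{equation}\label{eq:rows}
r\ge6l-2\quad\text{if }l\ge1,\qquad\qquad r\le 6l+6\quad\text{if }l<n .
\end{equation}
The first inequality follows from \eqref{eq:three}, and the second from $T_r<P_{l+1}$.

Let $x=(r,b)$ be a selected box of level $l$, and put $(\alpha,\beta)=(r-l,b-l)$. Then $\alpha\ge1$ by \eqref{eq:rows}. We claim that $\beta\le j$, that is, $m-b\ge n-l$. This is clear if $l=n$. If $l<n$, then $m-r\ge6(n-l)+10$, and \eqref{eq:content} gives $m-b\ge\frac14(m-r)-3\ge n-l$. As $\mB(\alpha,\beta)$ is non-empty, it suffices to show that it has no element other than $x$.

\emph{Step 3: possible competitors.} By Lemma \ref{lem:leading}, another element would have the form $x+(h,h)$ and level $l+h$, with $h\neq0$. Applying \eqref{eq:rows} to the two boxes gives $|h|\ge6|h|-8$, so $h=\pm1$. Thus $x$ and its competitor form, in some order, a pair
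$$y=(c,c+\kappa),\qquad y'=(c+1,c+1+\kappa)$$
of levels $h'-1$ and $h'$ for some $h'$. Write $P=P_{h'}$, $a=6h'-2$ and $D=d_{a+1}$. By \eqref{eq:three} and $\kappa\ge1$, the inequalities $\tau(y)<P\le\tau(y')$ leave three possibilities:
\begin{enumerate}
\item[(i)] $c=a-1$ and $\kappa\ge D+3$;
\item[(ii)] $c=a$ and $\kappa\in\{D+1,D+2\}$;
\item[(iii)] $c=a+1$ and $\kappa\le D$.
\end{enumerate}
In case (i), neither $y$ nor $y'$ is selected.

\emph{Step 4: comparison in cases (ii) and (iii).} Put $w=f_{\alpha,h'-1}+f_{\beta,h'-1}$ and $w'=f_{\alpha,h'}+f_{\beta,h'}$. These are the functions belonging to $y$ and $y'$, and $w(P)=w'(P)$.

Let $\tau(y)<i<P$ and $s=i-\tau(y)$. Row $c$ has a box of time $i$, because $D+2\le m-a$. Hence $\nu_c(i)=\kappa+s$. Since $\tau(c+1,c+\kappa)=\tau(y')-1\ge i$, we have $y_{c+\kappa}(i)=-\kappa$. So the even number $\nu_c(i)+\nu_{c+\kappa}(i)$ lies in $\{s,s+1\}$, and equals $2\lceil s/2\rceil$.

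Similarly, let $P\le i<\tau(y')$ and $s=\tau(y')-i$. Then $\nu_{c+1}(i)=\kappa-s$. Since $\tau(c,c+1+\kappa)=\tau(y)+1\le i$, we have $y_{c+1+\kappa}(i+1)=-\kappa-1$. By \eqref{eq:y}, it follows that $\nu_{c+1}(i)+\nu_{c+1+\kappa}(i)=-2\lceil s/2\rceil$.

Summing over $i$, we obtain
$$w(P)-\min w=N\sum_{s=1}^{P-1-\tau(y)}\lceil s/2\rceil,\qquad w'(P)-\min w'=N\sum_{s=1}^{\tau(y')-P}\lceil s/2\rceil .$$
So the box whose sum has fewer terms does not belong to $\mB(\alpha,\beta)$.

In case (ii) with $\kappa=D+1$, the selected box is $y$, and the numbers of terms are $1$ and $0$. In case (ii) with $\kappa=D+2$, the selected box is $y'$, and the numbers are $0$ and $1$. In case (iii), the selected box is $y'$ and $\kappa\ge D/2+1$, so the numbers are $D-\kappa<\kappa-1$. In every case the competitor of $x$ is excluded.
\end{proof}

\begin{cor}\label{cor:cover}
There is a set $\mathcal I$ of $\gamma-n$ isolated boxes such that, for any $F$ as in Lemma \ref{lem:forms}, the forms $\theta_x$ with $x\in\mathcal I$ are linearly independent.
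\end{cor}
\begin{proof}
For $0\le l\le n$, take one isolated box for each time in Proposition \ref{prop:cover}, and both boxes of time $i_0=T_{6l+3}-1$. This gives $P_{l+1}-P_l-1$ boxes for each $l$, and $\gamma-n$ in total. Forms belonging to different values of $l$ have disjoint supports, so we may fix $l$.

Consider a linear relation, and use Lemma \ref{lem:forms}(1). Restricting successively to $X_{P_l+1},\dots,X_{i_0-1}$ shows that the boxes of time less than $i_0$ do not occur in it. Restricting successively to $X_{P_{l+1}-1},\dots,X_{i_0+2}$ does the same for the times greater than $i_0$. The last two coefficients vanish by Lemma \ref{lem:forms}(3).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:rank}]
By \eqref{eq:gamma}, we have $g\ge\gamma$. The boxes of $\mathcal I$ account for $\gamma-n$ of the $\binom j2$ pairs $\alpha<\beta$. Choose
$$\min\Big\{\binom j2,\,g-n\Big\}-(\gamma-n)$$
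further pairs. For each of them choose one box in $\mB(\alpha,\beta)$, and let $\mS$ be the set of these boxes. Then $|\mS|\le g-\gamma$. Take $N=g-\gamma+1$, and give genus one to exactly $g-\gamma$ links, including a separate link $Z_x$ in the bridge $\tau(x)$ for each $x\in\mS$. The chain has genus $g$. Choose $F$ as in Lemma \ref{lem:forms}, $G$ as in Proposition \ref{prop:smooth}, and a Hecke datum as in Proposition \ref{prop:limit}.

The sets $\mB(\alpha,\beta)$ are disjoint. So by Lemma \ref{lem:forms}(2), the only form $\vartheta_{\alpha\beta}$ which is non-zero on $Z_x$ is the one with $x\in\mB(\alpha,\beta)$, and this one is indeed non-zero there. Together with Corollary \ref{cor:cover}, this shows that the forms $\vartheta_{\alpha\beta}$ of all the chosen pairs are independent. Hence $\det_U$ has rank at least $\min\{\binom j2,g-n\}$ on the generic fibre of $\mC$.

It remains to pass to a general curve. The stack of pairs $(C,G)$, with $G$ stable of determinant $\omega$, is smooth over $\mathcal M_g$. Near a pair with $h^0(G)=m$, the locus $h^0\ge m$ is defined by $\binom{m+1}2$ equations, whose differentials along the fibre are given by $\Sym^2H^0(G)\to H^0(\Sym^2G)$. This is the Lagrangian description of \cite{BF} and \cite{Muk}, which holds in families (see also \cite{OT}). Therefore the locus is smooth over $\mathcal M_g$ at our pair.

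On this locus, the conditions that $h^0(G)=m$, that (1) holds, and that some Hecke datum has $\dim U=j$ and $\operatorname{rank}\det_U\ge\min\{\binom j2,g-n\}$ are open. So they hold for some $G$ on a general curve. Hecke data on $G$ form an irreducible variety, so the last condition holds for a general datum. For such a datum $h^0(\omega(-D))=g-n$, and the inequality is an equality.
\end{proof}

\section{Application to Rank Two Brill-Noether Loci}
\begin{proof}[Proof of Theorem \ref{thm:main}]
Put $n=e+2\delta$, so that $m-n=k-\delta$. The hypothesis on $k$ says that $m\ge6n+16$. Take $G$ as in Theorem \ref{thm:rank} and a general Hecke datum of length $n$. Let $A$ be the sum of its first $e+\delta$ points, let $B$ be the sum of the others, and put $E=G'(B)$. Write $\rho=\rho(2,d,k,g)$.

By Lemma \ref{lem:stable} and Proposition \ref{prop:petri}, the bundle $E$ is stable of degree $d$, with $h^0(E)=k$. By \eqref{eq:tangent}, Proposition \ref{prop:petri} and Theorem \ref{thm:rank},
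\begin{equation}\label{eq:final}
\dim T_EB(2,d,k)=\rho+\max\Big\{0,\ \binom{k-\delta}2-(g-n)\Big\}.
\end{equation}
If \eqref{eq:threshold} fails, this shows that $B(2,d,k)$ is smooth of dimension $\rho$ at $E$, as stated in the introduction. Assume now that \eqref{eq:threshold} holds.

Let $S=\Sym^{e+\delta}C\times\Sym^\delta C$, and consider
$$\mathcal Z=\{(A',B',E')\in S\times B(2,d,k):\ h^0(E')=k,\ \det E'\cong\omega(B'-A')\}.$$
As the Hecke datum varies, the triple $z=(A,B,E)$ moves in an irreducible subset of $\mathcal Z$ which dominates $S$. Let $\mathcal Z_1$ be an irreducible component of $\mathcal Z$ containing this subset. For $L=\omega(B'-A')$ we have $h^1(L(-B'))\ge1$. So Osserman's bound \eqref{eq:oss} applies to every component of every fibre of $\mathcal Z\to S$. Applying it at a general point of $\mathcal Z_1$, we get
$$\dim\mathcal Z_1\ge n+\rho-g+\binom{k-\delta}2 .$$

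Since $h^0(\omega(-A-B))=g-n$, the map $(A',B')\mapsto\omega(B'-A')$ has injective differential at $(A,B)$. Hence $z$ is an isolated point of its fibre under $\mathcal Z_1\to B(2,d,k)$. The closure of the image of $\mathcal Z_1$ therefore has dimension $\dim\mathcal Z_1$, which is at least the dimension \eqref{eq:final} of the tangent space at $E$. It follows that $B(2,d,k)$ is smooth at $E$, that this closure is its unique component through $E$, and that the dimension is as claimed. The statement on determinants holds because $\mathcal Z_1$ dominates $S$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:count}]
Let $\delta\ge0$ be an integer which does not exceed the displayed minimum, and put $m=k+e+\delta$. Then $k\ge5e+11\delta+16$, $(m+6)^2\le6g$ and $\binom{k-\delta}2>g$. So Theorem \ref{thm:main} applies, and gives a component of dimension greater than the Brill-Noether number. Replacing $\delta$ by $\delta+1$ lowers this dimension by $k-\delta-3>0$, so the dimensions are pairwise different. For the last assertion, note that $2.24-\sqrt2$, $\sqrt6-2.24$ and $2.24/11$ all exceed $1/5$.
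\end{proof}

\section{A Non-example}\label{sec:non}
One might expect that if $\bigwedge^2H^0(G)\to H^0(\omega)$ is surjective, then the determinant map of a general Hecke datum is surjective as long as the dimensions allow it. The following example shows that this is false.

\begin{lem}
Let $C$ be a Petri general curve of genus $g=r^2$, with $r\ge6$. Let $M$ be a line bundle of degree $g-1$ with $h^0(M)=r$, and put $G=M\oplus(\omega\ot M^{-1})$. Then $\bigwedge^2H^0(G)\to H^0(\omega)$ is surjective. For a general Hecke datum of length $n$, where $2\le n\le r/2$, we have $\dim\bigwedge^2U\ge g$, but the cokernel of $\det_U$ has dimension at least $\binom n2$.
\end{lem}
\begin{proof}
Put $H_1=H^0(M)$ and $H_2=H^0(\omega\ot M^{-1})$. The Petri map identifies $H^0(\omega)$ with $H_1\ot H_2$, and
$$(s_1,s_2)\wedge(s'_1,s'_2)=s_1\ot s'_2-s'_1\ot s_2.$$
This gives the first assertion.

The space $U$ is defined by equations $\phi_l(s_1)+\psi_l(s_2)=0$ for $1\le l\le n$, where the $\phi_l\in H_1^*$ are independent and so are the $\psi_l\in H_2^*$. Thus $\dim U=2r-n\ge3r/2$, which gives $\dim\bigwedge^2U\ge r^2$. Substituting the equations, one finds that the $\binom{n+1}2$ independent functionals $\phi_l\ot\psi_h+\phi_h\ot\psi_l$ with $l\le h$ vanish on the image of $\det_U$. Hence this image has dimension at most $g-\binom{n+1}2=(g-n)-\binom n2$.
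\end{proof}

In the proof of Theorem \ref{thm:rank}, the gluing between $X_i$ and $X_{i+1}$ is taken as general as the sections allow, rather than chosen to respect a splitting. This is what makes the two forms in Lemma \ref{lem:forms}(3) independent.

\begin{thebibliography}{LOTZ21}

\bibitem[Ati57]{At}
M.~F. Atiyah, \emph{Vector bundles over an elliptic curve}, Proc. London Math. Soc. (3) \textbf{7} (1957), 414--452.

\bibitem[BF98]{BF}
A.~Bertram and B.~Feinberg, \emph{On stable rank two bundles with canonical determinant and many sections}, Algebraic Geometry (Catania, 1993/Barcelona, 1994), Dekker, 1998, 259--269.

\bibitem[BH20]{BH}
A.~Bajravani and G.~H. Hitching, \emph{Brill-Noether loci on moduli spaces of symplectic bundles over curves}, arXiv:2003.07083.

\bibitem[CFK26]{CFK}
Y.~Choi, F.~Flamini, and S.~Kim, \emph{Universal extension spaces and modular maps: unveiling irreducible components of Brill-Noether loci of stable bundles on a general $\nu$-gonal curve}, arXiv:2602.19321.

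\bibitem[JP16]{JP}
D.~Jensen and S.~Payne, \emph{Tropical independence II: the maximal rank conjecture for quadrics}, Algebra Number Theory \textbf{10} (2016), 1601--1640.

\bibitem[LNP13]{LNP}
H.~Lange, P.~E. Newstead, and S.~S. Park, \emph{Non-emptiness of Brill-Noether loci in $M(2,K)$}, arXiv:1311.5007.

\bibitem[LOTZ21]{LOTZ}
F.~Liu, B.~Osserman, M.~Teixidor i Bigas, and N.~Zhang, \emph{Limit linear series and ranks of multiplication maps}, Trans. Amer. Math. Soc. \textbf{374} (2021), 367--405.

\bibitem[Muk95]{Muk}
S.~Mukai, \emph{Vector bundles and Brill-Noether theory}, Current Topics in Complex Algebraic Geometry, MSRI Publications \textbf{28} (1995), 145--158.

\bibitem[New16]{New}
P.~E. Newstead, \emph{Some examples of rank-2 Brill-Noether loci}, arXiv:1608.06421.

\bibitem[Oss13]{Oss}
B.~Osserman, \emph{Brill-Noether loci with fixed determinant in rank 2}, Internat. J. Math. \textbf{24} (2013), no.~13; arXiv:1005.0448.

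\bibitem[OT14]{OT}
B.~Osserman and M.~Teixidor i Bigas, \emph{Linked symplectic forms and limit linear series in rank 2 with special determinant}, arXiv:1405.3314.

\bibitem[TiB04]{T04}
M.~Teixidor i Bigas, \emph{Rank two vector bundles with canonical determinant}, Math. Nachr. \textbf{265} (2004), 100--106.

\bibitem[TiB08]{T08}
M.~Teixidor i Bigas, \emph{Petri map for rank two bundles with canonical determinant}, Compos. Math. \textbf{144} (2008), 705--720.

\bibitem[Zha13]{ZhE}
N.~Zhang, \emph{Expected dimensions of higher-rank Brill-Noether loci}, arXiv preprint, 2013.

\bibitem[Zha14]{ZhT}
N.~Zhang, \emph{Towards the Bertram-Feinberg-Mukai conjecture}, arXiv:1409.0971.

\end{thebibliography}
\end{document}
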